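\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{ques}{Question}
\numberwithin{equation}{section}

\title[Alternating links and their complements]{Alternating links with long components are determined by their complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a homeomorphism between the exteriors of two hyperbolic alternating links extends to $\mathbb{S}^3$, provided every component of each link is long compared with the twist regions it meets. These links are therefore determined among themselves by their complements, up to mirror image, whatever their number of components. The hypothesis holds for almost every closed alternating braid on a fixed number $n\ge 3$ of strands. The proof intersects a checkerboard surface of one link with the opposite checkerboard surface of the other. An Euler characteristic count cancels on the cusps whose meridians agree, and leaves too little room for a cusp whose meridians differ.
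\end{abstract}

\maketitle

\section{Introduction}

Call two links in $\mathbb{S}^3$ \textbf{equivalent} if an orientation-preserving homeomorphism of $\mathbb{S}^3$ carries one to the other. Gordon and Luecke \cite{GL} proved that the complement of a knot determines the knot up to equivalence and mirror image. Links behave differently, as Whitehead \cite{Wh} discovered: twisting along an unknotted component keeps the complement and usually changes the link. See \cite{Go} for further constructions. Mangum and Stanford \cite{MS} asked for classes of links within which the complement does determine the link, and showed that homologically trivial Brunnian links form one. Millichap and Trapp \cite{MiTr} showed that flat fully augmented links form another. Their proof compares the reflection surfaces of two such links inside a common complement.

The most classical class to test is that of alternating links. Menasco and Thistlethwaite \cite{MT93} classified these links by their diagrams, and Greene \cite{Gr} and Howie \cite{Ho} characterized them by their spanning surfaces. For links of more than one component, all of these results take the meridians as given.

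\begin{ques}
If two hyperbolic alternating links have homeomorphic complements, must they be equivalent up to mirror image?
\end{ques}

We show that the answer is yes when no component is short. Let $K$ be a component in a reduced alternating diagram. Its \textbf{length} $\ell(K)$ is the number of times it passes through a crossing, so a self-crossing counts twice. Two faces are \textbf{opposite} at a crossing if they occupy diagonally opposite corners there. For each pair of faces that are opposite at some crossing on $K$, count all the crossings at which they are opposite. The largest count is the \textbf{twisting} $k(K)$. In a twist-reduced diagram, it is the number of crossings in the longest twist region that $K$ meets. We say that $K$ is \textbf{long} if
\[
\ell(K)\ge 10^4\,k(K)^2 .
\]

\begin{thm}\label{thm:main}
Let $L$ and $L'$ be hyperbolic links with reduced alternating diagrams in which every component is long. Then every homeomorphism between their exteriors extends to a homeomorphism $(\mathbb{S}^3,L)\to(\mathbb{S}^3,L')$. In particular, their complements are homeomorphic if and only if $L'$ is equivalent to $L$ or to its mirror image.
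\end{thm}

The hypothesis does not involve the number of components, the total number of crossings, or the knot types of the components. It is typical in the following sense.

\begin{prop}\label{prop:generic}
Fix $n\ge3$, and consider the words of length $c$ in the generators $\sigma_1,\sigma_2^{-1},\sigma_3,\dots$ of the $n$-strand braid group. The proportion of these words whose closure satisfies the hypothesis of Theorem \ref{thm:main} tends to $1$ as $c\to\infty$.
\end{prop}

The components of such a link may well be unknotted. The link then shares its complement with infinitely many inequivalent links, so some condition on $L'$ is necessary. With a stronger hypothesis on $L$, the condition on $L'$ can be relaxed.

\begin{thm}\label{thm:oneside}
Let $L$ be a hyperbolic link with a reduced alternating diagram in which every component has twisting at most $k$ and length at least $2\cdot10^5k^3$. Let $L'$ be an alternating link. Suppose that either
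\begin{itemize}
\item[(a)] $L'$ has a reduced alternating diagram in which every component has twisting at most $k$, or
\item[(b)] the linking numbers of $L$ vanish, and each component $K$ of $L$ has at least $\ell(K)/10$ crossings with other components.
\end{itemize}
Then every homeomorphism between the exteriors of $L$ and $L'$ extends to $\mathbb{S}^3$.
\end{thm}

In case (b), $L$ is determined by its complement among all alternating links. An example is the closure of $(\sigma_1\sigma_2^{-1})^{3m}$ for large $m$, whose three components are unknotted.

Theorem \ref{thm:main} follows from a statement about arbitrary hyperbolic alternating links. A homeomorphism between exteriors matches up the components of the two links. We call a component \textbf{changed} if its meridian is not sent to a meridian.

\begin{thm}\label{thm:general}
Let $D$ and $D'$ be reduced alternating diagrams of hyperbolic links, with length functions $\ell$ and $\ell'$. Suppose a homeomorphism between the exteriors has a nonempty set $I$ of changed components. Let $I_0\subset I$ consist of those that are long in both diagrams. Then
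\[
\sum_{K\in I_0}\bigl(\ell(K)+\ell'(K)\bigr)<2\sum_{K\in I\setminus I_0}\bigl(\ell(K)+\ell'(K)\bigr).
\]
In particular, some changed component fails to be long in $D$ or in $D'$.
\end{thm}

Together with the flyping theorem, Theorem \ref{thm:main} classifies the complements by their diagrams and identifies their symmetries.

\begin{cor}\label{cor:flype}
Let $L$ and $L'$ be as in Theorem \ref{thm:main}. Their complements are homeomorphic if and only if their diagrams are related by flypes, up to mirror image. Every symmetry of the complement of $L$ is induced by a symmetry of $(\mathbb{S}^3,L)$.
\end{cor}

We do not settle the Question for links with short components, such as chain links, and we have not tried to optimize the constants.

The closest earlier work concerns Dehn surgery. Menasco and Thistlethwaite \cite{MT92} bounded the genus of essential surfaces with non-meridional boundary in alternating knot exteriors. Lackenby \cite[Theorem 5.1]{La} showed that when each component of a prime alternating link meets enough twist regions, a surgery that is nontrivial on \emph{every} component gives a manifold with infinite fundamental group. So for these links at least one meridian is preserved. The remaining difficulty is that the changed components may form a very small part of the link, which global estimates cannot detect. We need a count that loses nothing on the unchanged components. We get one from Howie's construction \cite{Ho} of a projection sphere out of two spanning surfaces. We apply it to one surface from each link, and only along unchanged components.

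The paper is organized as follows. Section \ref{sec:check} bounds the number of lifts of a checkerboard surface that can join two cusps. Section \ref{sec:local} builds essential surfaces whose complexity depends on a single component. These will show that a new meridian lies far from both checkerboard slopes. Section \ref{sec:compare} contains the Euler characteristic count, and Section \ref{sec:proofs} proves the results stated above.

\section{Checkerboard surfaces and cusps in alternating links}\label{sec:check}

Throughout, $D$ is a reduced alternating diagram of a hyperbolic link $L$ with exterior $X$, and $T_K\subset\partial X$ is the torus around the component $K$. The manifold $X$ is irreducible and $\partial$-irreducible, and it contains no essential annulus. By Menasco \cite{Me84}, $D$ is connected and prime. So its faces are disks, the four faces at a crossing are distinct, and two faces share at most one edge.

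We write slopes on $T_K$ as elements of $\mathbb{Q}\cup\{\infty\}$, with meridian $\mu=\infty$. Geometric intersection number is denoted $\Delta$. For finite slopes,
\begin{equation}\label{eq:delta}
\Delta(r,s)=\Delta(r,\mu)\,\Delta(s,\mu)\,|r-s|.
\end{equation}
An \textbf{essential surface} is a connected, properly embedded, possibly nonorientable surface with no trivial boundary curve, no compressing disk and no $\partial$-compressing disk.

A choice of smoothing at each crossing of a diagram determines a \textbf{state surface}, made of disks bounded by the resulting circles and a half-twisted band at each crossing. Each band changes the framing of each of its two strands by $\pm\frac12$ from the blackboard framing, with a sign given by the type of the smoothing. The checkerboard surfaces $B$ (black) and $W$ (white) of $D$ are the state surfaces for which the sign is constant. We name the colors so that their slopes on $T_K$ are
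\begin{equation}\label{eq:bw}
b=\beta+\ell(K)/2,\qquad w=\beta-\ell(K)/2,
\end{equation}
where $\beta$ is the writhe of $K$. Thus $b-w=\ell(K)\mu$ in homology, and every slope $s$ satisfies
\begin{equation}\label{eq:triangle}
\Delta(s,b)+\Delta(s,w)\ge \ell(K)\,\Delta(s,\mu).
\end{equation}
Counting faces and crossings gives
\begin{equation}\label{eq:euler}
\chi(B)+\chi(W)=2-\tfrac12\sum_K\ell(K).
\end{equation}

In the universal cover $\widetilde X$, we call the boundary components \textbf{horospheres}, and the lifts of $B$ and $W$ black and white \textbf{planes}. The checkerboard surfaces are $\pi_1$-essential \cite{Au,Oz}. That is, each plane is simply connected and meets each horosphere in at most one line.

Cutting $X$ along $B\cup W$ gives Menasco's two truncated polyhedra \cite{Me83}. The boundary pattern of each is $D$, with every crossing replaced by a square lying in $\partial X$. Each face of one polyhedron is glued to the same face of the other by a rotation through one side of that face. The edges are identified in fours to give the crossing arcs. The curves $\partial B$ and $\partial W$ cut $T_K$ into $\ell(K)$ of the squares.

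The following lemma is the only place where we use this gluing. Its proof, by two curves that must cross twice, is in the spirit of Lackenby's arguments in \cite{La,La04}.

\begin{lem}\label{lem:planes}
Let $k=k(K)$, and suppose $\ell(K)>2k$. Let $H$ be a horosphere covering $T_K$, and let $H'$ be any other horosphere. Then at most $2k+1$ planes of each color meet both $H$ and $H'$.
\end{lem}

\begin{proof}
Let $Z$ be the square complex dual to the polyhedral decomposition of $\widetilde X$. It has a vertex for each polyhedron, a black or white edge for each face, and a square for each lifted crossing arc. The link of a vertex is the dual graph of $D$, which is simple and bipartite. So $Z$ is CAT(0); it is the universal cover of the Dehn complex of $D$ (see \cite{Wi,SS}). Its hyperplanes correspond to the planes.

The dual of the square tiling of $H$ maps to $Z$. At each vertex, its link maps onto the $4$-cycle of faces around a crossing, and this cycle has no chord. The map is therefore a local isometry, and it embeds a square grid as a convex subcomplex $E\subset Z$. A plane meets $H$ exactly when its hyperplane crosses $E$. Define $E'$ from $H'$ in the same way.

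We use the standard properties of gate projections \cite[Section 2.1]{BHS}. The projection $A$ of $E'$ to $E$ is a convex subcomplex, crossed by exactly those hyperplanes that cross both $E$ and $E'$. If $E$ meets $E'$, then $A=E\cap E'$. Otherwise $Z$ contains a product $A\times[0,1]$ with $A\times\{0\}=A$, whose edges $\{a\}\times[0,1]$ do not lie in $E$.

Suppose $2k+2$ white planes meet both horospheres; the black case is the same. A convex subcomplex of a grid is a product of intervals. So $A$ contains a straight path of white edges $e_0,\dots,e_{2k+1}$. Let $f_j$ be the face of $D$ corresponding to $e_j$, and let $P_j$ be the polyhedron between $e_{j-1}$ and $e_j$. Let $v_j$ be the crossing at which $P_j$ has its square on $H$. Then $f_{j-1}$ and $f_j$ are the two white faces at $v_j$.

We draw a simple closed curve $\gamma_j$ in the diagram, running from $f_{j-1}$ to $f_j$ through $v_j$. It returns in one of two ways.
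\begin{itemize}
\item If $A=E\cap E'$, then $P_j$ has a square on $H'$ at a crossing $u_j\ne v_j$. This crossing also lies on both $f_{j-1}$ and $f_j$, and $\gamma_j$ returns through it.
\item Otherwise the edge $\{P_j\}\times[0,1]$ gives a black face $G_j$ that shares an edge with each of $f_{j-1}$ and $f_j$, and has no corner at $v_j$. Then $\gamma_j$ returns across $G_j$.
\end{itemize}
Both $\gamma_j$ and $\gamma_{j+1}$ cross $f_j$ in a chord. These chords join the same two sides of the truncated face common to $P_j$ and $P_{j+1}$. By the gluing rule, one is the rotation of the other through one side of $f_j$.

We claim that $f_{j-1}=f_{j+1}$. In the first case the two chords may share an endpoint. The white faces at that crossing are then both $\{f_{j-1},f_j\}$ and $\{f_j,f_{j+1}\}$, and the claim follows. In all other situations the chords cross exactly once. (In the second case this uses that $G_j$ has no corner at $v_j$.) The two curves must then meet again outside $f_j$. They pass through no common crossing. In the second case $G_j\neq G_{j+1}$, because these faces meet $f_j$ in different edges. So the curves meet again in a white face, which proves the claim.

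Thus the same two faces are opposite at all of $v_1,\dots,v_{2k+1}$. Our path runs parallel to $\partial B$, so it visits all $\ell(K)$ squares of $T_K$ before repeating one. Hence the $v_j$ account for $2k+1$ distinct squares. Each crossing carries only two squares, so there are at least $k+1$ distinct crossings among the $v_j$. This contradicts the definition of $k$.
\end{proof}

Let $F$ be an essential surface, and let $G$ be $B$ or $W$. Give $\partial X$ a flat metric. By the usual innermost disk and outermost arc arguments, we can isotope the surfaces to be transverse, with straight boundaries, so that every arc and closed curve of $F\cap G$ is essential in both. We call this \textbf{minimal position}. Since $G$ is $\pi_1$-essential, each arc of $F\cap G$ lifts to an arc joining two distinct horospheres.

\begin{lem}\label{lem:parallel}
Let $F$ and $G$ be in minimal position, and suppose $\ell(K)>2k(K)$. A family of arcs of $F\cap G$ that are parallel in $F$ and have an end on $T_K$ has at most $2k(K)+1$ members.
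\end{lem}

\begin{proof}
Lift a rectangle of $F$ containing the family. Its two ends lie on distinct horospheres, one of which covers $T_K$. The end on that horosphere is a straight segment, so the arcs lie in distinct planes. Now apply Lemma \ref{lem:planes}.
\end{proof}

This gives a form of the genus bounds in \cite{MT92,La} that suits our hypotheses.

\begin{prop}\label{prop:genus}
Suppose $\ell(K)>2k(K)$. If $S$ is an essential surface with $\chi(S)<0$ and with a boundary curve of slope $s$ on $T_K$, then
\[
\ell(K)\,\Delta(s,\mu)\le 36\,k(K)\,|\chi(S)|.
\]
\end{prop}

\begin{proof}
Put $S$ and $W$ in minimal position. The arcs of $S\cap W$ fall into at most $3|\chi(S)|$ parallel families in $S$. By Lemma \ref{lem:parallel}, each family has at most $2(2k(K)+1)\le 6k(K)$ endpoints on $T_K$. So $\Delta(s,w)\le18k(K)|\chi(S)|$. The same bound holds for $\Delta(s,b)$, and \eqref{eq:triangle} finishes the proof.
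\end{proof}

\section{Surfaces that span a single component}\label{sec:local}

The checkerboard surfaces depend on the whole link. In this section we build surfaces whose complexity is bounded by the length of one component, and whose slopes stay away from the checkerboard slopes.

\begin{prop}\label{prop:local}
Let $K$ be a component with length $\ell$ and twisting $k$. There are essential surfaces $S_+$ and $S_-$ in $X$ with $-\ell/2\le\chi(S_\pm)<0$. Each has exactly one boundary curve on $T_K$, and the slopes of these curves are finite and satisfy
\[
s_+\ge w+\frac{\ell}{26k},\qquad s_-\le b-\frac{\ell}{26k}.
\]
\end{prop}

\begin{proof}
We construct $S_+$. The mirror image of the construction gives $S_-$.

Let $x$ be the number of crossings between $K$ and other components, so that $K$ has $c_K=(\ell-x)/2$ self-crossings. Erase the other components, and smooth each self-crossing of $K$ as $B$ does. Let $\sigma\ge1$ be the number of resulting circles. Form the state surface, taking each disk to be a vertical curtain that hangs from its circle and is closed off far below the diagram. The other components pierce this surface once each time they pass under $K$. Since $D$ is alternating, this happens $x/2$ times. The part $S_0$ of the surface lying in $X$ therefore has Euler characteristic $\sigma-\ell/2$. Its slope on $T_K$ is $s_0=\beta+c_K=b-x/2$.

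For a connected surface $S$, let $g(S)=2-\chi(\widehat S)\geq 0$, where $\widehat S$ is obtained by abstractly capping every boundary curve with a disk. Then $g(S_0)=1+c_K-\sigma$, so
\[
s_0-2g(S_0)=w+\frac x2+2(\sigma-1).
\]

We first show that
\begin{equation}\label{eq:circles}
\frac x2+2(\sigma-1)\ge\frac{\ell}{26k}.
\end{equation}
Suppose $c_K>0$, and let $V$ be the number of black faces of $D$ with a corner at a self-crossing of $K$. The self-crossings are the edges of a loopless planar graph on these faces, with multiplicities at most $k$. Hence $c_K\le3k(V-1)$. At most $2x$ of these faces have a corner where $K$ crosses another component. Each of the others has its whole boundary on $K$, and gives one of the $\sigma$ circles. Therefore
\[
\sigma-1\ge \frac{c_K}{3k}-2x,
\]
and this also holds when $c_K=0$. Since $\sigma-1\ge0$, the left side of \eqref{eq:circles} is at least
\[
\frac x2+\frac3{13}\Bigl(\frac{\ell-x}{6k}-2x\Bigr)=\frac{\ell}{26k}+\frac{x}{26}\Bigl(1-\frac1k\Bigr),
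\]
which proves \eqref{eq:circles}.

The surface $S_0$ need not be essential. Consider all connected, properly embedded surfaces $S\subset X$ with the following properties:
\begin{itemize}
\item $S$ has no trivial boundary curve, and exactly one boundary curve on $T_K$;
\item the slope $s$ of that curve has odd denominator;
\item $s-2g(S)\ge s_0-2g(S_0)$.
\end{itemize}
This class contains $S_0$. Let $S_+$ be a member with the largest Euler characteristic.

We claim that $S_+$ is essential. If not, compress or $\partial$-compress it, and cap off any trivial boundary curves. The mod $2$ class of the boundary on $T_K$ is unchanged, so exactly one essential curve remains there. Keep the component that contains it. This raises $\chi$ and does not raise $g$.

The slope on $T_K$ changes only when we $\partial$-compress along an arc of $T_K$ that joins the two sides of the boundary curve. This is the familiar move of Bredon and Wood \cite{BW}. It produces a single curve having intersection number $2$ with the old one. The denominator therefore stays odd, and by \eqref{eq:delta} the slope moves by at most $2$. The move raises $\chi$ by one and keeps the number of boundary curves, so it lowers $g$ by one. In every case the new surface belongs to our class, contrary to the choice of $S_+$.

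Finally, $s_+\ge s_0-2g(S_0)\ge w+\ell/(26k)$ and $\chi(S_+)\ge\chi(S_0)\ge-\ell/2$. Since $X$ is hyperbolic, $S_+$ is not a disk, a M\"obius band, or an annulus joining two different tori. So $\chi(S_+)<0$.
\end{proof}

\section{Comparing two alternating diagrams}\label{sec:compare}

Suppose now that a homeomorphism identifies $X$ with the exterior of a second link, which has a reduced alternating diagram $D'$. After replacing $D'$ by its mirror image if necessary, we may assume that the identification preserves orientation. Primes denote the objects belonging to $D'$. We regard $\mu'$, $b'$ and $w'$ as slopes in the coordinates of $D$. On an unchanged torus, $b'$ and $w'$ are integers and $b'-w'=\ell'$.

Throughout this section \emph{we assume that at least one component is changed}. We fix one of the two pairs
\[
(F_1,F_2)=(B',W)\qquad\text{or}\qquad (F_1,F_2)=(B,W'),
\]
and put it in minimal position. Write $f_1,f_2$ for its slopes on a given torus.

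\subsection{A partial projection surface}

Call a torus \textbf{good} if it is unchanged and $f_1>f_2$ there. Call it \textbf{bad} otherwise. An arc of $F_1\cap F_2$ is \textbf{standard}, \textbf{mixed} or \textbf{pure} according as two, one or none of its ends lie on good tori.

Cut $F_1$ and $F_2$ along $F_1\cap F_2$, and call the resulting pieces \textbf{regions}. Each arc gives four \textbf{sides} of regions. The endpoints of the arcs cut the boundary curves into \textbf{segments}. A \textbf{strip} is a region that is a disk bounded by two sides and two segments; these segments are its \textbf{ends}.

On a good torus, projection along straight meridians sends each of $\partial F_1$ and $\partial F_2$ homeomorphically to a circle. The $f_1-f_2$ intersection points divide this circle into intervals. Over each interval lies one segment of each surface, and the two together form a meridian. We glue these two segments to each other, and call the result an \textbf{edge}.

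To see how the sides fit together, consider the four quadrants at a point of $\partial F_1\cap\partial F_2$. Call a quadrant positive if, as seen from inside $X$, one crosses it counterclockwise from $\partial F_1$ to $\partial F_2$. Call it negative otherwise. Opposite quadrants have the same sign, and following a quadrant along an arc to its other end reverses the sign. At a point on a good torus, the glued pairs of segments bound the two quadrants that do not contain the meridian direction. Since $f_1>f_2$ on every good torus, these quadrants always have the same sign $\varepsilon$.

It follows that the four sides of a standard arc are paired in complementary ways at its two ends. So they form a single boundary circle. Cap each such circle with a disk, and call the resulting compact surface $\Sigma$. When every torus is good, this construction is Howie's projection surface \cite{Ho}, with the caps as crossings.

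The boundary of $\Sigma$ contains all the segments on bad tori. When it reaches the end of such a segment, it does one of two things.
\begin{itemize}
\item It follows a side of a pure arc to the other end of that arc, staying in the same region.
\item It follows a mixed arc to its good end and comes back on the other surface. We call this a \textbf{turn}. On the bad torus, it has then passed from a segment of one surface to a segment of the other, around a quadrant of sign $-\varepsilon$.
\end{itemize}
Each edge ends at caps or turns, and each turn is the end of exactly one edge. There may also be boundary circles with no segments. These come from closed curves of $F_1\cap F_2$, or from tori on which the two boundary curves are disjoint.

For a component $C$ of $\Sigma$, let $p(C)$ be the number of its pure sides and $t(C)$ the number of its turns. Then $\partial C$ has $p(C)+t(C)$ segments. The number $t(C)$ is even, because turns alternate between $F_1$ and $F_2$. Define
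\[
\kappa(C)=\frac{p(C)}2+\frac{t(C)}4-\chi(C).
\]

\begin{lem}\label{lem:total}
We have
\[
\sum_C\kappa(C)=-\chi(F_1)-\chi(F_2)-\frac12\sum_{\text{\rm good tori}}(f_1-f_2).
\]
\end{lem}

\begin{proof}
Let $a_j$ be the number of arcs with exactly $j$ ends on good tori. The number of edges is $M=\sum_{\text{good}}(f_1-f_2)=a_1+2a_2$. Cutting, gluing and capping give
\[
\chi(\Sigma)=\chi(F_1)+\chi(F_2)+2(a_0+a_1+a_2)-M+a_2 .
\]
There are $4a_0$ pure sides and $2a_1$ turns. So
\[
\sum_C\kappa(C)=2a_0+\frac{a_1}2-\chi(\Sigma)=-\chi(F_1)-\chi(F_2)-\frac{a_1}2-a_2,
\]
and the last two terms add up to $-M/2$.
\end{proof}

\begin{lem}\label{lem:types}
Every component $C$ of $\Sigma$ has $\kappa(C)\ge0$. If $\kappa(C)>0$, then $\partial C$ has at most $12\kappa(C)$ segments. If $\kappa(C)=0$ and $\partial C$ has a segment, then $C$ is one of the following.
\begin{itemize}
\item[(i)] A strip with two pure sides.
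\item[(ii)] A disk with one pure side and two turns. Of its three segments, the one between the turns is an end of a strip.
\item[(iii)] A disk with four turns and no pure side.
\end{itemize}
\end{lem}

\begin{proof}
First, $C$ is not closed. Otherwise it would contain a region of $F_1$, and with each such region it would contain all the adjacent regions of $F_1$. Since $F_1$ is connected, $C$ would contain all of $F_1$. But $F_1$ meets a bad torus.

So if $C$ is not a disk, then $\chi(C)\le0$, and $\partial C$ has at most $4\kappa(C)$ segments. If $C$ is a disk, then $\partial C$ has at most $4(\kappa(C)+1)$ segments, and $\kappa(C)\in\frac12\mathbb{Z}$ because $t(C)$ is even. This gives the bound $12\kappa(C)$ when $\kappa(C)>0$. It remains to examine the disks with $\kappa(C)\le0$.

We claim that a disk $C$ with $t(C)\le2$ contains no cap. Fill the good tori along their meridians, and extend $F_1$ and $F_2$ radially to the cores. Along a standard arc, the extended surfaces look like two checkerboard surfaces at a crossing, and collapsing the arc turns their union locally into a disk \cite[Section 2]{Ho}. Remove a collar of $\partial C$ from $C$. What remains is embedded once its standard arcs are collapsed, so it has a regular neighborhood $N$ that is a ball. This ball contains those arcs, and $\partial N$ meets the cores in $t(C)$ points. There is a bad torus outside $N$.

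If $t(C)=0$, then irreducibility shows that $N$ is a ball in $X$, so it contains no standard arc. If $t(C)=2$, then $\partial N\cap X$ is an incompressible annulus, and so is parallel into $\partial X$. Because of the bad torus outside $N$, the region of parallelism is $N\cap X$. A standard arc in $N$ would then be homotopic into $\partial X$, which is impossible in minimal position. This proves the claim.

Thus a disk with $t(C)=0$ is a single region, and a disk with $t(C)=2$ consists of two regions glued along one edge. Now $\kappa(C)<0$ requires $(p,t)=(0,0)$, $(1,0)$ or $(0,2)$. The first two give an inessential curve or arc. In the third, both regions are strips and they run between the same arcs. Joining them along their sides gives a free homotopy from the meridian of a good torus into a bad torus. This is impossible in a hyperbolic manifold.

Finally, $\kappa(C)=0$ requires $(p,t)=(2,0)$, $(1,2)$ or $(0,4)$, and these are the three listed cases. In case (ii), the edge joining the two turns cuts off the required strip.
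\end{proof}

Call a segment on a bad torus \textbf{costly} if it lies in a component $C$ with $\kappa(C)>0$, and \textbf{cheap} otherwise. When we add the counts for the two pairs, the unchanged components drop out.

\begin{prop}\label{prop:upper}
The total number of costly segments for the two pairs $(B',W)$ and $(B,W')$ is less than
\[
6\sum_{K\ \text{\rm changed}}\bigl(\ell(K)+\ell'(K)\bigr).
\]
\end{prop}

\begin{proof}
In Lemma \ref{lem:total}, summing over all unchanged tori instead of the good ones can only increase the right side. On an unchanged torus,
\[
(b'-w)+(b-w')=\ell+\ell'.
\]
So by \eqref{eq:euler}, the sum of $\kappa$ over both pairs is at most
\[
\frac12\sum_{\text{all }K}(\ell+\ell')-4-\frac12\sum_{K\text{ unchanged}}(\ell+\ell')=\frac12\sum_{K\text{ changed}}(\ell+\ell')-4 .
\]
Now apply Lemma \ref{lem:types}.
\end{proof}

\subsection{Costly segments on a changed torus}

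We next show that cheap segments cannot occur in long runs. Let $G$ be the member of our pair that belongs to $D$, and let $F$ be the member that belongs to $D'$.

\begin{prop}\label{prop:lower}
Let $K$ be a changed component, let $k=k(K)$ be its twisting in $D$, and suppose $\ell(K)>2k$. Let $f$ and $g$ be the slopes of $F$ and $G$ on $T_K$. Suppose that $q=\Delta(f,\mu)\ge3$ and $|f-g|\ge4k+5$. Then $T_K$ carries at least
\[
\frac{q\,|f-g|}{6k+3}
\]
costly segments.
\end{prop}

\begin{proof}
Since $g$ is an integer, $\partial F\cap T_K$ consists of $i=\Delta(f,g)=q|f-g|$ segments. In the universal cover of $T_K$, choose coordinates in which the lifts of $\partial F$ are horizontal, the lifts of $\partial G$ are vertical, and the intersection points form $\mathbb{Z}^2$. Let $\Lambda\subset\mathbb{Z}^2$ be the lattice of deck translations. Call a point pure or mixed according to the arc that ends there.

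Turns always go around quadrants of the same sign. So we may direct the vertical axis so that, at every mixed point, the turns join the west segment to the north one and the south segment to the east one. Through mixed points, $\partial\Sigma$ therefore follows staircases in the direction $(1,1)$.

We first check that
\begin{equation}\label{eq:lattice}
(a,2)\notin\Lambda\qquad\text{whenever } |a|\le4k+4 .
\end{equation}
Such a vector would give a class $\nu\in H_1(T_K)$ with $i\nu=\pm a f\pm2g$. Intersecting with $\mu$ shows that $i$ divides one of the numbers $|a|q\pm2$. These numbers are nonzero because $q\ge3$. Hence $|f-g|\le|a|+2/q<4k+5$, contrary to hypothesis.

A component of type (iii) in Lemma \ref{lem:types} with boundary on $T_K$ would give $(2,2)\in\Lambda$. So there is none, and a cheap horizontal segment is of one of two kinds.
\begin{itemize}
\item Its endpoints are both pure or both mixed, and it is an end of a strip in $F$.
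\item It joins a pure point to a mixed point, and it is one of the two outer segments of a component of type (ii).
\end{itemize}
By Lemma \ref{lem:parallel}, at most $2k$ consecutive horizontal segments are of the first kind.

We claim that a horizontal run of cheap segments cannot pass from a mixed point to pure points and then reach another mixed point. Suppose it does, and let the pure points in between run from $y$ to $z=y+(j,0)$. Then $0\le j\le2k$. The segment west of $y$ lies in a component of type (ii), whose three segments form a staircase going west, south and west from $y$. The pure side of that component joins the two ends of the staircase. So the arc at $y$ has its other end at $y-(2,1)$, modulo $\Lambda$. In the same way, the arc at $z$ has its other end at $z+(2,1)$.

These two arcs are joined by $j$ consecutive strips in $F$. The far ends of the strips form a horizontal path of $j$ segments. Therefore
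\[
z+(2,1)\equiv y-(2,1)\pm(j,0)\pmod\Lambda .
\]
So $\Lambda$ contains $(4,2)$ or $(2j+4,2)$. This contradicts \eqref{eq:lattice} and proves the claim.

A run of cheap horizontal segments thus passes through at most a block of pure points, a block of mixed points, and a second block of pure points. It has at most $3\cdot2k+2$ segments. So any $6k+3$ consecutive horizontal segments include a costly one. Averaging over the $i$ starting points gives the result.
\end{proof}

\section{Complements determine alternating links with long components}\label{sec:proofs}

We keep the notation of Section \ref{sec:compare}. For a changed component $K$, write $\ell,k$ and $\ell',k'$ for its length and twisting in the two diagrams. Its new meridian $\mu'$ is a finite slope. We say that $\mu'$ is \textbf{central} if
\[
w+\frac{\ell}{28k}+1\le\mu'\le b-\frac{\ell}{28k}-1 .
\]

\begin{lem}\label{lem:central}
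If $K$ is changed, is long in both diagrams, and has $k\le k'$, then $\mu'$ is central.
\end{lem}

\begin{proof}
Take the surfaces $S_\pm$ that Proposition \ref{prop:local} gives for $D$, and apply Proposition \ref{prop:genus} to them in the diagram $D'$. With \eqref{eq:delta}, this yields
\[
|s_\pm-\mu'|\le\Delta(s_\pm,\mu')\le\frac{18k'\ell}{\ell'}\le\frac{18\,\ell}{10^4\,k}.
\]
Also $1\le\ell/(10^4k)$. The lemma follows from the bounds on $s_\pm$, since $\frac1{26}-\frac{19}{10^4}>\frac1{28}$.
\end{proof}

\begin{lem}\label{lem:many}
Suppose that $K$ is changed, that $\ell,\ell'\ge10^4k^2$, and that $\mu'$ is central. Then $T_K$ carries at least $9(\ell+\ell')$ costly segments for one of the two pairs.
\end{lem}

\begin{proof}
By \eqref{eq:triangle} for $D'$, we have
\[
\Delta(b',\mu)+\Delta(w',\mu)\ge\ell'\,\Delta(\mu',\mu)\ge\ell' .
\]
So one of the two pairs has $q=\Delta(f,\mu)\ge\ell'/2$, in the notation of Proposition \ref{prop:lower}. Since $\Delta(f,\mu')=1$, equation \eqref{eq:delta} gives $|f-\mu'|\le1$. The slope $g$ is $b$ or $w$, so centrality gives $|f-g|\ge\ell/(28k)\ge4k+5$. By Proposition \ref{prop:lower}, the number of costly segments is at least
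\[
\frac{\ell'}2\cdot\frac{\ell}{28k}\cdot\frac1{9k}=\frac{\ell\ell'}{504k^2}\ge\frac{10^4}{504}\max(\ell,\ell')\ge9(\ell+\ell').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $K\in I_0$. Exchanging $D$ and $D'$ only interchanges the two pairs of surfaces. So, for this component, we may assume that $k\le k'$. By Lemmas \ref{lem:central} and \ref{lem:many}, $T_K$ carries at least $9(\ell+\ell')$ costly segments. Proposition \ref{prop:upper} now gives
\[
9\sum_{I_0}(\ell+\ell')<6\sum_{I}(\ell+\ell'),
\]
which is the stated inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:flype}]
By Theorem \ref{thm:general}, no component is changed. So a homeomorphism of exteriors preserves all meridians, and extends across the solid tori. By Mostow--Prasad rigidity, a homeomorphism between the complements is homotopic to an isometry, which restricts to a homeomorphism of exteriors. This proves Theorem \ref{thm:main}. Taking $L'=L$ gives the statement about symmetries.

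The flyping theorem \cite{MT93} states that reduced prime alternating diagrams of equivalent links, regarded as diagrams on the $2$-sphere, are related by flypes. This gives the rest of the corollary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:oneside}]
If the exteriors are homeomorphic, then $L'$ is hyperbolic. Let $D'$ be a reduced alternating diagram of $L'$, chosen as in (a) if that case applies.

We first show that every component $K$ has $\ell'(K)\ge10^4k^2$. Let $S$ be one of the surfaces that Proposition \ref{prop:local} gives for $K$ in $D'$. If all of its boundary curves were meridians of $L$, capping them would give a closed surface in $\mathbb{S}^3$ that meets $K$ once. This is impossible. So $S$ has a non-meridional boundary curve on some torus $T_J$. Proposition \ref{prop:genus} for $D$ then gives
\[
2\cdot10^5k^3\le\ell(J)\le18k\,\ell'(K),
\]
which proves the claim.

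In case (a), every component is now long in both diagrams, and Theorem \ref{thm:main} applies.

In case (b), suppose some component is changed. Filling along the slopes $\mu'$ gives $\mathbb{S}^3$, and the linking numbers of $L$ vanish. So each of these slopes has numerator $\pm1$, and $|\mu'|\le1$ on every changed torus. The writhe of $K$ is at most the number of its self-crossings in absolute value. Hence \eqref{eq:bw} gives $b\ge\ell/20$ and $w\le-\ell/20$, and $\mu'$ is central. By Lemma \ref{lem:many}, every changed torus carries at least $9(\ell+\ell')$ costly segments. This contradicts Proposition \ref{prop:upper}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:generic}]
Let $r=\lceil c^{1/4}\rceil$. The proportion of words in which some generator is missing from some block of $r$ cyclically consecutive letters is at most
\[
c\,(n-1)\Bigl(1-\frac1{n-1}\Bigr)^r,
\]
and this tends to $0$. Consider the closure of any other word, with $c$ large.

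Apart from the two faces that meet the braid axis, each face lies between consecutive occurrences of one generator, and so has at most $r+1$ corners. It follows that the diagram is connected and reduced, and that two faces share at most one edge. Since $n\ge3$, the two faces on the axis are never opposite. So every component has twisting at most $r+1$. In particular, this is not the standard diagram of a $(2,c)$ torus link, and the link is hyperbolic by \cite{Me84}.

Each strand passes through a crossing in each block of $r$ letters. So every component has length at least $\lfloor c/r\rfloor$, which exceeds $10^4(r+1)^2$ for large $c$.
\end{proof}

\end{document}
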